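\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\complex}{{\mathbb C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ox}{o_{\text{\rm excl}}}
\newcommand{\Ox}{O_{\text{\rm excl}}}

\begin{document}

\title{The number of meromorphic solutions of Abel's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a differential equation $f'=a_0+a_1f+\dots+a_nf^n$ of degree
$n\ge3$, with arbitrary meromorphic coefficients, has fewer than $4n^4$
meromorphic solutions.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to count the solutions of
\begin{equation}\label{abel}
f'=R(z,f)=a_0(z)+a_1(z)f+\dots+a_n(z)f^n,\qquad a_n\not\equiv0,
\end{equation}
where the coefficients and the solutions are meromorphic in the whole plane.
For $n\le2$ there can be a continuum of solutions, as the functions
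$\tan(z+c)$ show. For $n\ge3$, which we assume from now on, (\ref{abel}) is
called a generalized Abel equation. Its general solution has movable branch
points, so a meromorphic solution is an exception. The problem is how many
exceptions there can be.

If the coefficients and the solutions are entire, the answer is classical.
Distinct solutions never meet, so each quotient $(f_j-f_1)/(f_2-f_1)$ is
constant by Picard's theorem, and it follows that there are at most $n$
solutions. If the coefficients are rational, then all meromorphic solutions
are rational by Malmquist's theorem \cite{malmquist}. Gundersen and Laine
\cite{gundersen-laine} proved that their number is finite when the
coefficients are polynomials, and Eremenko \cite{eremenko} bounded the degrees
of the rational solutions of a first order equation with rational
coefficients. The bounds for the number of rational solutions that I know of
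either depend on the degrees of the coefficients or concern special equations
or special solutions; see for instance \cite{bravo,gine}.

For general meromorphic coefficients it has been asked whether (\ref{abel})
can have infinitely many meromorphic solutions; see \cite{gundersen-laine} and
Gundersen's problem collection \cite[Section~6]{gundersen}. As far as I know
this question has remained open. There are two difficulties. Solutions can
meet at the poles of the coefficients, and the coefficients can grow as fast
as the solutions, in which case theorems of Malmquist type say nothing. A
neighbouring question from the same collection was recently answered by Zhong,
Meng and Yuan \cite{zhong}. They show that if the right hand side is rational
in $e^z$ and $f$, and the equation is not linear or Riccati, then every
meromorphic solution is a rational function of some $e^{z/p}$.

Our starting point is Anders\'en's treatment \cite{andersen} of complete vector
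fields on $(\complex^*)^n$. Along an integral curve the coordinates have no
zeros, and their logarithmic derivatives are small in the sense of Nevanlinna
theory. A determinant argument (Borel's theorem) passes this smallness on to
the monomials which occur in the field. If those monomials control the
coordinates, the curve is small compared with itself, which is absurd. We apply
this plan to the motion of many solutions at once, with the differences
$f_i-f_j$ as coordinates. The determinant is now a Vandermonde determinant.
Since the differences do have zeros and poles, we also need a local study of
the ways in which many solutions can meet. The device of estimating a product
of differences at every place, after replacing the powers in a Vandermonde
determinant by other monic polynomials, goes back to Fekete \cite{fekete}.
Benedetto \cite{benedetto} used it to count preperiodic points of polynomials.

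We prove that (\ref{abel}) has fewer than $4n^4$ meromorphic solutions,
whatever the coefficients are. This answers the question above in the negative.
It also gives a bound for the number of rational solutions which does not
depend on the degrees of the coefficients. As a corollary, if the coefficients
are periodic or elliptic, then so is every meromorphic solution.

\section{Preliminaries}
We use the standard functions $m(r,f)$, $N(r,f)$ and $T(r,f)=m(r,f)+N(r,f)$ of
Nevanlinna theory. All the facts quoted here can be found in \cite{hayman}. The
characteristic $T$ is subadditive for sums and products up to $O(1)$, and
\[
T(r,1/f)=T(r,f)+O(1),\qquad T(r,f^k)=kT(r,f)\quad(k>0).
\]
If $f$ is not rational, then $T(r,f)/\log r\to\infty$. We write $\Ox$ and $\ox$
for estimates which hold as $r\to\infty$ outside a set of finite measure. The
lemma on the logarithmic derivative (LLD) states that, for $f\not\equiv0$,
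\[
m(r,f'/f)=\Ox(\log^+T(r,f)+\log r).
\]
We also have $T(r,f')\le2T(r,f)+m(r,f'/f)$. A value is totally ramified for $f$
if $f$ never takes it with multiplicity one. By the second fundamental theorem,
a nonconstant meromorphic function has at most four such values on the Riemann
sphere.

Next we record the invariants of (\ref{abel}). Throughout the paper
\[
d=n-1\ge2 .
\]
If $\alpha$ and $\beta\not\equiv0$ are meromorphic, the substitution
\begin{equation}\label{gauge}
f=\alpha+\beta x
\end{equation}
turns (\ref{abel}) into $x'=(R(z,\alpha+\beta x)-\alpha'-\beta'x)/\beta$. This is
an equation of the same kind, with leading coefficient $a_n\beta^d$. We call
$b=-a_{n-1}/(na_n)$ the \emph{centre} of (\ref{abel}). The function $y=f-b$
satisfies
\begin{equation}\label{centred}
y'=a_ny^n+\sum_{k=0}^{n-2}c_ky^k,
\end{equation}
where
\begin{equation}\label{ck}
c_0=R(z,b)-b',\qquad c_k=\frac1{k!}\frac{\partial^kR}{\partial f^k}(z,b)
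\quad(k\ge1).
\end{equation}
Under (\ref{gauge}) the centre becomes $(b-\alpha)/\beta$, so $y$ becomes
$y/\beta$ and, for $k\ne1$, the coefficient $c_k$ becomes $c_k\beta^{k-1}$.
Hence the meromorphic functions
\[
I_k=c_k^d\,a_n^{1-k}\qquad(0\le k\le n-2,\ k\ne1)
\]
are unchanged by (\ref{gauge}). If $f_i$ and $f_j$ are solutions, then
\[
g_{ij}=a_n(f_i-f_j)^d
\]
is unchanged as well. All the $I_k$ vanish identically exactly when
(\ref{centred}) is a Bernoulli equation $y'=a_ny^n+c_1y$.

\section{The discriminant}
In this section we let $q=4n^4$. We assume that $f_1,\dots,f_q$ are distinct
meromorphic solutions of (\ref{abel}), and that $I=I_k\not\equiv0$ for some $k$.
We set
\[
B=nq+1,\qquad \Theta=I^B\prod_{i<j}g_{ij}.
\]
The function $\Theta$ is not identically zero. It is unchanged by
(\ref{gauge}), and renumbering the solutions can only change its sign. We also
set
\[
\Lambda=2+\sum_\phi|\phi'/\phi|,
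\]
where $\phi$ runs through the differences $f_i-f_j$ with $i<j$ and those of the
functions $f_i-b$ which are not identically zero. The next theorem has the role
that Borel's theorem has in \cite{andersen}.

\begin{theorem}\label{discriminant}
Let $\Psi$ be $\Theta$ or one of the functions $\Theta g_{ij}$. Then the
following statements hold.
\begin{enumerate}
\item $\Psi$ is entire.
\item $\log|\Psi|\le C\log\Lambda$ outside a discrete set, where $C$ depends
only on $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts use the same numerical inequality. Put
\[
M=\frac{(q-n)^2}{2d-1}-q>0 .
\]
Since $q-2n\ge(4n-6)(n^3+\frac32n^2)$, we have
\[
dM-\binom q2\ge\frac{(q-n)^2}{4n-6}-(2n-1)q
\ge q\Bigl(n^3+\frac32n^2-2n+1\Bigr)\ge n^2B+1 .
\]
Also $\binom q2\ge n^2B+1$. Suppose now that $E\ge0$ and $E_0\le E$ are real
numbers, and put
\[
h=E+(E-E_0),
\]
so that $|E_0|\le h$. The two inequalities above show that
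\begin{equation}\label{key}
\delta\ge ME\quad\text{implies}\quad d\delta-\binom q2E_0\ge(n^2B+1)h .
\end{equation}

\smallskip
\emph{Part 1.} We show that $\Psi$ is holomorphic at a given point, which we
may take to be $z=0$. Let $\ord$ denote the order of vanishing there. Make the
substitution $f=f_1+z^px$, where $p=\min_{i<j}\ord(f_i-f_j)$. We keep the names
$R$, $a_l$, $b$, $c_l$ for the data of the new equation. Its solutions
$x_1,\dots,x_q$ are holomorphic at $0$, and the values $x_j(0)$ are not all
equal. Let $E\ge0$ be the least integer such that all $z^Ea_l$ are holomorphic
at $0$, and put
\[
E_0=-\ord a_n,\qquad \delta=\sum_{i<j}\ord(x_i-x_j).
\]
Then
\begin{equation}\label{orders}
\ord\prod_{i<j}g_{ij}=d\delta-\binom q2E_0,\qquad \ord g_{ij}\ge-E_0\ge-h .
\end{equation}

We have $\ord b\ge-(E-E_0)$. Hence $b'$ is holomorphic if $E=E_0$, and
$\ord b'\ge-n(E-E_0)$ in any case. By (\ref{ck}),
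$\ord c_k\ge-E-n(E-E_0)\ge-nh$, and so
\[
\ord I=d\ord c_k+(k-1)E_0\ge-dnh-nh=-n^2h .
\]
If $\delta\ge ME$, then (\ref{key}) and (\ref{orders}) give $\ord\Theta\ge h$,
and hence $\ord\Psi\ge0$. This disposes of the case $E=0$. We shall see that
$\delta\ge ME$ also for $E\ge1$, except in one situation, which is treated
separately.

Let $E\ge1$, and let $\rho(x)$ be the value of $z^ER(z,x)$ at $z=0$. This is a
nonzero polynomial of degree at most $n$. Since $z^ER(z,x_j)=z^Ex_j'$ vanishes
at $0$, every $x_j(0)$ is a zero of $\rho$. We divide the solutions into
classes according to their value $u$ at $0$, and let $s_u$ be the size of the
class. There are at least two and at most $n$ classes. Call a class
\emph{large} if $s_u\ge2$. Then
\begin{equation}\label{sizes}
q-n\le\sum_{u\text{ large}}(s_u-1)\le q .
\end{equation}
If $x_i$ and $x_j$ are distinct members of the class $u$, then
\begin{equation}\label{residue}
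\frac{(x_i-x_j)'}{x_i-x_j}=\frac{R(z,x_i)-R(z,x_j)}{x_i-x_j}
=z^{-E}\bigl(\rho'(u)+O(z)\bigr).
\end{equation}
The left hand side has a simple pole at $0$, with residue
$\ord(x_i-x_j)\ge1$. There are three cases.

\smallskip
\emph{Case} (a): $E\ge2$. By (\ref{residue}), each large class $u$ is a zero of
$\rho$ of some multiplicity $\nu_u+1\ge2$. As there are at least two classes,
\begin{equation}\label{nu}
\sum_{u\text{ large}}\nu_u\le n-2=d-1 .
\end{equation}
Fix a large class $u$ and write $\nu=\nu_u$. Define polynomials in $x$ by
$R_1=R$ and $R_{m+1}=\partial_zR_m+R\,\partial_xR_m$, so that
$x_j^{(m)}=R_m(z,x_j)$. Because $E\ge2$, induction shows that $z^{Em}R_m$ has
holomorphic coefficients, and that its value $\rho_m$ at $z=0$ satisfies
$\rho_1=\rho$ and $\rho_{m+1}=\rho\rho_m'$. Therefore $\rho_m$ vanishes at $u$
to order exactly $1+m\nu$.

Let $m\ge1$ and take a set $J$ of $2+m\nu$ members of the class. The divided
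difference of the polynomial $z^{Em}R_m$ at these points is
\[
\sum_{j\in J}\frac{z^{Em}x_j^{(m)}}{\prod_{i\in J,\,i\ne j}(x_j-x_i)} .
\]
It is holomorphic at $0$, with the value $\rho_m^{(1+m\nu)}(u)/(1+m\nu)!\ne0$.
Each numerator has order at least $Em$. So for some $j\in J$ we have
$\sum_{i\in J,\,i\ne j}\ord(x_j-x_i)\ge Em$.

It follows that among any $t+1\ge2$ members of the class there is one whose
differences with the other $t$ have total order at least
\[
E\lfloor(t-1)/\nu\rfloor\ge E(t/\nu-1).
\]
We remove that member and repeat, for $t=s_u-1,\dots,1$. This shows that the
class contributes at least $E\bigl((s_u-1)^2/(2\nu_u)-(s_u-1)\bigr)$ to
$\delta$. By (\ref{sizes}), (\ref{nu}) and the Cauchy--Schwarz inequality,
\[
\delta\ge E\left(\frac{(q-n)^2}{2(d-1)}-q\right)\ge ME .
\]

\smallskip
In the remaining cases $E=1$. By (\ref{residue}), each large class $u$ is then
a simple zero of $\rho$, the number $\lambda_u=\rho'(u)$ is a positive integer,
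and $\ord(x_i-x_j)=\lambda_u$ for all pairs in the class. There are at most $d$
large classes. Indeed, if $\rho$ has $n$ simple zeros, then $\sum1/\rho'(u)=0$,
so the numbers $\rho'(u)$ cannot all be positive. Put
$\sigma=\sum_{u\text{ large}}1/\lambda_u$, so that $\sigma\le d$. By
(\ref{sizes}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{sigma}
\delta=\sum_{u\text{ large}}\lambda_u\binom{s_u}2\ge\frac{(q-n)^2}{2\sigma}.
\end{equation}

\smallskip
\emph{Case} (b): $E=1$ and $\sigma<d$. Either there are fewer than $d$ large
classes or some $\lambda_u\ge2$. So $\sigma\le d-\frac12$, and (\ref{sigma})
gives $\delta\ge M=ME$.

\smallskip
\emph{Case} (c): $E=1$ and $\sigma=d$. Now there are exactly $d$ large classes,
and $\rho'(u)=1$ for each of them. This is the exceptional situation, and we
shall show that $I$ vanishes at $0$.

The polynomial $\rho'-1$ has $d$ zeros. It is not identically zero, since $\rho$
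has at least two zeros. So $\rho$ has degree $n$, which means that $E_0=1$ and
that $b$ is holomorphic at $0$. After replacing $x$ by $x-b$ we may assume that
the equation has the form (\ref{centred}). Write
\[
R(z,x)=\rho(x)/z+\tau(x)+O(z),
\]
where the polynomials $\rho$ and $\tau$ have no term in $x^d$. Let $A$ be the
leading coefficient of $\rho$, and let $P(x)=\prod_{u\text{ large}}(x-u)$. Then
\[
\rho'-1=nAP .
\]
As $d\ge2$, this shows that $P$ has no term in $x^{d-1}$. Consequently, a
polynomial of degree at most $n$ which is divisible by $P$ and has no term in
$x^d$ is a constant multiple of $xP$. In particular $\rho=AxP$. The last
display now reads $xP'-dP=1/A$, whence $P=x^d-1/(dA)$.

Take a solution $x_j=u+wz+O(z^2)$ in a large class. The constant terms in
$x_j'=R(z,x_j)$ give $w=\rho'(u)w+\tau(u)$, so $\tau(u)=0$. Thus $\tau$ is
divisible by $P$, and it too is a constant multiple of $xP$. We have shown that
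$\rho$ and $\tau$ contain only the powers $x^n$ and $x$. Hence $\ord c_k\ge1$,
and
\[
\ord I=d\ord c_k+k-1\ge d-1\ge1 .
\]
On the other hand, (\ref{orders}) and (\ref{sigma}) give
\[
\ord\prod_{i<j}g_{ij}\ge\frac{(q-n)^2}2-\binom q2\ge-nq,\qquad \ord g_{ij}\ge-1 .
\]
Therefore $\ord\Theta\ge B-nq=1$ and $\ord\Psi\ge0$. This proves Part~1.

\smallskip
\emph{Part 2.} Return to the original equation. Let $z_0$ be a point which is
not a pole of any $a_l$ or $f_j$, and not a zero or pole of $a_n$ or of any of
the functions $\phi$ in the definition of $\Lambda$. This excludes only a
discrete set. Renumber the solutions so that $|f_1(z_0)-f_2(z_0)|$ is the
largest of the distances $|f_i(z_0)-f_j(z_0)|$, and substitute
$f=f_1+(f_2-f_1)x$. Again we keep the names $R$, $a_l$, $b$, $c_l$ for the data
of the new equation, while $\Lambda$ keeps its original meaning. From now on
all functions are evaluated at $z_0$, and all constants depend only on $n$.

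We have $x_1\equiv0$, $x_2\equiv1$ and $|x_i-x_j|\le1$ for all $i,j$. Since $0$
and $1$ are solutions, $R=x(x-1)G(x)$, where $G$ is a polynomial in $x$ of
degree $d-1$. For $j\ge3$,
\begin{equation}\label{G}
G(x_j)=\frac{x_j'}{x_j-1}-\frac{x_j'}{x_j}
=\frac{(f_j-f_2)'}{f_j-f_2}-\frac{(f_j-f_1)'}{f_j-f_1},
\quad\text{so}\quad|G(x_j)|\le\Lambda .
\end{equation}
This time we put
\[
E=\log^+\max_l|a_l|,\qquad E_0=\log|a_n|,\qquad
\delta=-\sum_{i<j}\log|x_i-x_j|\ge0 .
\]
Then
\begin{equation}\label{moduli}
\log\prod_{i<j}|g_{ij}|=-d\delta+\binom q2E_0,\qquad\log|g_{ij}|\le E_0\le h .
\end{equation}
We have $|b|\le\exp(E-E_0)$. Also $|b'|\le\Lambda|b|$, because the new centre
is either identically zero or, up to sign, a quotient of two of the functions
$\phi$. By (\ref{ck}) we get $\log|c_k|\le nh+O(\log\Lambda)$, and hence
\begin{equation}\label{I}
\log|I|\le n^2h+O(\log\Lambda).
\end{equation}
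Additive constants are absorbed here, since $\Lambda\ge2$.

We claim that
\begin{equation}\label{delta}
\delta\ge ME-O(\log\Lambda).
\end{equation}
We may assume that $E>0$. Factor $G=G_1G_2$, where $G_1$ is monic and its zeros
are the zeros of $G$ in $|x|\le2$. If $|x|\le1$ and $|\gamma|>2$, then
$|x-\gamma|\ge(1+|\gamma|)/3$. The coefficients of $R$ are at most
$2|a_n|\prod(1+|\gamma|)$ in modulus, the product being over all zeros $\gamma$
of $G$. It follows that $|G_2(x)|\ge c\exp E$ for $|x|\le1$, with a constant
$c>0$. By (\ref{G}),
\[
|G_1(x_j)|\le c^{-1}\Lambda\exp(-E)\qquad(j\ge3).
\]
If $G_1=1$, then $E=O(\log\Lambda)$ and (\ref{delta}) is clear. Otherwise let
$\nu=\deg G_1$, so that $1\le\nu\le d-1$. For $0\le t\le q-3$ write $t=m\nu+l$
with $0\le l<\nu$, and put $P_t=x^lG_1^m$. Since $P_t$ is monic of degree $t$,
\[
\prod_{3\le i<j\le q}(x_j-x_i)=\det\bigl(P_t(x_j)\bigr)_{0\le t\le q-3,\ 3\le j\le q}.
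\]
The entries of row $t$ have modulus at most
$(c^{-1}\Lambda\exp(-E))^{\lfloor t/\nu\rfloor}$, and the differences involving
$x_1$ or $x_2$ have modulus at most $1$. Therefore
\[
\delta\ge E\sum_{t=0}^{q-3}\lfloor t/\nu\rfloor-O(\log\Lambda).
\]
The sum is at least $(q-3)^2/(2(d-1))-q\ge M$, and this proves (\ref{delta}).

Apply (\ref{key}) with $\delta+O(\log\Lambda)$ in place of $\delta$. Together
with (\ref{moduli}) and (\ref{I}) it gives $\log|\Theta|\le-h+O(\log\Lambda)$,
and then $\log|\Psi|\le O(\log\Lambda)$.
\end{proof}

\section{Abel equations}
We keep the notation of Section~2. Thus $n\ge3$, the coefficients of
(\ref{abel}) are arbitrary meromorphic functions in $\complex$ with
$a_n\not\equiv0$, and the $I_k$ are the invariants of the equation.

\begin{theorem}\label{main}
Equation (\ref{abel}) has fewer than $4n^4$ meromorphic solutions. More
precisely, there are two cases.
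\begin{enumerate}
\item All the $I_k$ vanish identically. Then there are at most $4n-3$
meromorphic solutions.
\item Some $I_k\not\equiv0$. Then there are fewer than $4n^4$ meromorphic
solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
In Case~1 we must count the solutions of $y'=a_ny^n+c_1y$. One of them is
$y=0$. For any other, $u=y^{-d}$ satisfies the linear equation
\begin{equation}\label{linear}
u'=-d(a_n+c_1u),
\end{equation}
and each $u$ comes from at most $d$ solutions $y$. So it is enough to show that
at most four functions $u$ occur. Suppose that $u_j=y_j^{-d}$, $1\le j\le5$,
are distinct. By (\ref{linear}) there are distinct nonzero constants
$\kappa_2,\dots,\kappa_5$ with $u_j=u_1+\kappa_j(u_2-u_1)$. The function
$\Phi=(u_2-u_1)/u_1$ is not constant, since $a_n\not\equiv0$ prevents
(\ref{linear}) from having two distinct proportional solutions. We have
\[
1+\kappa_j\Phi=(y_1/y_j)^d\qquad(2\le j\le5).
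\]
Thus $\infty$ and the four numbers $-1/\kappa_j$ are totally ramified values of
$\Phi$, which is impossible.

In Case~2, suppose that there are $q=4n^4$ distinct solutions $f_1,\dots,f_q$.
The functions $f_j(e^z)$ are distinct solutions of $f'=e^zR(e^z,f)$, whose
invariants are $e^{(n-k)z}I_k(e^z)$. We may therefore assume that all the $f_j$
have period $2\pi i$. After a substitution (\ref{gauge}) we may also assume
that $f_1=0$ and $f_2=1$.

The $f_j$ are not all constant, because $R(z,\cdot)$ cannot vanish at $q>n$
constants. A nonconstant periodic function is not rational. So
\[
T(r)=\max_jT(r,f_j)
\]
satisfies $T(r)/\log r\to\infty$. The equations $R(z,f_j)=f_j'$ for
$1\le j\le n+1$ form a Vandermonde system for $a_0,\dots,a_n$. Solving it, we
express $b$ rationally in the $f_j$ and $f_j'$, so $T(r,b)=\Ox(T(r))$. Hence
every function $\phi$ in the definition of $\Lambda$ satisfies
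$T(r,\phi)=\Ox(T(r))$, and LLD gives $m(r,\phi'/\phi)=\ox(T(r))$.

Let $\Psi$ be $\Theta$ or $\Theta g_{ij}$. By the two parts of
Theorem~\ref{discriminant},
\[
T(r,\Psi)=m(r,\Psi)\le C\sum_\phi m(r,\phi'/\phi)+O(1)=\ox(T(r)).
\]
Since $f_1=0$ and $f_2=1$, we have
\[
f_j^d=\frac{g_{1j}}{g_{12}}=\frac{\Theta g_{1j}}{\Theta g_{12}}\qquad(j\ge2).
\]
It follows that $T(r,f_j)=\ox(T(r))$ for every $j$. That is, $T(r)=\ox(T(r))$,
a contradiction.
\end{proof}

\begin{corollary}
If $a_0,\dots,a_n$ have a common period $\omega\ne0$, then every meromorphic
solution of (\ref{abel}) has the period $p\omega$ for some integer $p$ with
$1\le p<4n^4$. If $a_0,\dots,a_n$ are elliptic with respect to a common
lattice, then every meromorphic solution is elliptic or constant.
\end{corollary}

\begin{proof}
If $f$ is a solution, then so are the functions $f(z+j\omega)$, $0\le j<4n^4$.
Two of them coincide by Theorem~\ref{main}. For the second statement, apply the
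first to two generators of the lattice.
\end{proof}

\begin{corollary}
Let $m\ge1$, and let $P(z,f)$ be a polynomial in $f$ of degree at most $m+2$
with meromorphic coefficients. Let $\xi$ be meromorphic, with
$P(z,\xi)\not\equiv0$. Then the Abel equation of the second kind
\[
(f-\xi)^mf'=P(z,f)
\]
has fewer than $4(m+2)^4$ meromorphic solutions.
\end{corollary}

\begin{proof}
The function $\xi$ is not a solution. For any solution $f$, the function
$y=1/(f-\xi)$ satisfies
\[
y'=\xi'y^2-y^{m+2}P(z,\xi+1/y).
\]
This has the form (\ref{abel}) with $n=m+2$ and $a_n=-P(z,\xi)$.
\end{proof}

\begin{remark}
The bound must grow with $n$. If $w$ is a nonconstant meromorphic function, the
solutions of
\[
f'=\frac{w'}{(n-1)w}(f^n-f)
\]
are $0$ and the functions $f$ with $f^{-d}=1+\kappa w$ for some
$\kappa\in\complex$. For $w=e^z-1$, the values $\kappa=0$ and $\kappa=1$ give
$2n-1$ meromorphic solutions in all. For $n=3$, take $w=\wp-c$, where $c$
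differs from the finite critical values $e_1,e_2,e_3$ of $\wp$. Then
$1+\kappa w$ is the square of a meromorphic function for $\kappa=0$ and for
$\kappa=1/(c-e_i)$. This gives nine solutions, so Case~1 of Theorem~\ref{main}
is sharp for $n=3$. I do not know the best bound in Case~2. Nor does the proof
cover all non-Riccati equations whose right hand side is rational in $f$.
\end{remark}

\begin{remark}
The theorem fails if the solutions need not be single valued in the whole
plane. The equation $f'=-f^3/2$ has the two-valued solutions $(z+c)^{-1/2}$ for
all $c$. Also, Lins Neto \cite{lins-neto} showed that a cubic Abel equation
whose coefficients are real trigonometric polynomials can have arbitrarily many
isolated periodic solutions on the real line. By Theorem~\ref{main}, fewer than
$324$ of these can extend meromorphically to $\complex$.
\end{remark}

\end{document}
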